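\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\enc}{\mathsf{enc}}

\title{Logarithmic Approximation of Two Distances\\ between Trees with Repeated Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardini, Bonizzoni and Gawrychowski [CPM 2020] approximated the rearrangement distance between two fully-labelled trees within a constant factor. Their algorithm needs all labels to be distinct, which fails in tumor phylogenies as soon as a mutation is gained or lost more than once.

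We remove this assumption. For unordered trees of arbitrary degrees in which every label occurs at most $k$ times, we give a randomized polynomial-time $\cO(\log 2k)$-approximation algorithm. The ratio is constant for every fixed $k$, and it is $\cO(\log n)$ for any two trees on $n$ nodes, including unlabelled ones. We obtain the same ratio for the tree edit distance with subtree moves, on both ordered and unordered trees. We also embed the latter distance into $\ell_1$ with distortion $\cO(\log n)$, improving on the $\cO(\log^2 n\log^* n)$ bound that Garofalakis and Kumar proved for ordered trees.
\end{abstract}

\section{Introduction}

The history of a tumor is commonly described by a rooted unordered tree whose nodes are labelled with mutations. Different inference methods return different trees, and one would like to measure how much they disagree. The task is simplest when every mutation occurs once, because the labels then suggest a correspondence between the nodes. Single-cell data, however, show that mutations recur and are lost~\cite{Kuipers}. Similarity scores that allow repeated labels have been proposed~\cite{Ciccolella}, and the complexity of extending phylogenetic metrics to multiply-labelled trees has been studied~\cite{Lafond}. Much less is known about approximating the number of operations that separate two such trees.

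We start from the two operations of Bernardini et al.~\cite{BBDP}, stated so that labels may repeat:
\begin{itemize}
\item \textbf{link-and-cut operation}: give a non-root node a new parent outside its own subtree. This operation has size 1.
\item \textbf{permutation operation}: redistribute the labels of the non-root nodes among these nodes. Its size is the number of nodes whose label changes.
\end{itemize}
Let $T_1$ and $T_2$ have the same multiset of labels and the same root label. Their \emph{rearrangement distance} $d(T_1,T_2)$ is the minimum total size of operations that make $T_1$ isomorphic to $T_2$.

The second distance that we study is the \emph{edit distance with moves} $d_m(T_1,T_2)$. It counts link-and-cut operations, changes of a single label, deletions of a node (whose children pass to its parent), and insertions, which are the inverse of deletions. For $d_m$ the trees may have different sizes, and we assume that they have an artificial root with a reserved label, which is never edited.

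For distinct labels, computing $d$ is NP-hard~\cite{BBDP}, and Bernardini, Bonizzoni and Gawrychowski~\cite{BBG} gave a constant-factor approximation. With repeated labels, the case of two paths is already equivalent, up to constant factors, to the minimum common string partition problem. That problem is APX-hard~\cite{GKZ}. Its best published ratios are $\cO(\log n\log^* n)$~\cite{CM}, and $\cO(k)$ if each letter occurs at most $k$ times~\cite{KW}. For ordered trees, Garofalakis and Kumar~\cite{GK} embedded $d_m$ into $\ell_1$ with distortion $\cO(\log^2 n\log^* n)$. We know of no published polylogarithmic guarantee for either distance on unordered trees with repeated labels.

This leaves two questions. Can these distances be approximated on all trees as well as they can on strings? And how quickly does the constant factor of~\cite{BBG} deteriorate when labels begin to repeat? In Section~\ref{sec:rearr} we answer both for the rearrangement distance with an $\cO(\log 2k)$-approximation, where $k$ is the largest number of occurrences of a label in either tree. In Section~\ref{sec:edit} we prove the same bound for $d_m$, and embed it into $\ell_1$ with distortion $\cO(\log n)$. We do not prove matching lower bounds, and we do not obtain a ratio of $o(\log n)$ when $k$ is unrestricted.

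Both results use the contraction described in Section~\ref{sec:contraction}. It is the tree contraction of Miller and Reif~\cite{MR}, in the label-driven form of Je\.z and Lohrey~\cite{JL}, with pairs chosen at random as in~\cite{GKKLS}. Comparing two objects by counting the pieces of a locally consistent decomposition goes back to~\cite{CM,GK}, and the stability of randomized contraction on trees of bounded degree was studied in~\cite{Acar}. We add three ingredients. First, we show that one edit affects $\cO(1)$ pieces per step in expectation, whatever the degrees are. Second, counting pieces cannot estimate the rearrangement distance at nodes of high degree. We therefore write the difference of the two trees as a telescoping sum, and handle the critical terms by separate minimum weight matchings. Third, we use any solution to choose a coarser starting point for the contraction, which yields a better solution. Iterating this replaces $\log n$ with $\log k$.

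\section{Preliminaries}

Trees and forests are rooted, labelled and, unless stated otherwise, unordered. Isomorphisms preserve labels and the parent relation; they can be tested in polynomial time~\cite{AHU}. We write an edge as $(v,p)$, where $p$ is the parent of $v$. For a node or a set of nodes $X$, the forest $F\setminus X$ is obtained from $F$ by removing $X$ together with the incident edges.

Let $\mu$ be a bijection between the nodes of forests $F$ and $G$. A node $v$ is \emph{relabelled} if $v$ and $\mu(v)$ have different labels. An edge $(v,p)$ of $F$ is \emph{broken} if $(\mu(v),\mu(p))$ is not an edge of $G$, and broken edges of $G$ are defined symmetrically. The \emph{cost} of $\mu$ is the number of relabelled nodes plus the number of broken edges in both forests. We denote the minimum cost by $D(F,G)$.

\begin{lemma}\label{lem:anchor}
Given $T_1,T_2$ on $n$ nodes, we can construct trees $F,G$ on $3n$ nodes, with the same value of $k$, such that $D(F,G)\le 2d(T_1,T_2)$. Any bijection of cost $s$ between $F$ and $G$ yields, in polynomial time, operations of total size at most $2s$ that transform $T_1$ into $T_2$.
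\end{lemma}

\begin{proof}
Define the size of a root-preserving bijection from $T_1$ to $T_2$ as the number of relabelled nodes plus the number of broken edges of $T_1$. A sequence of operations induces such a bijection of no larger size. Conversely, such a bijection is realised by one permutation and one link-and-cut operation per broken edge. For this, process the nodes by increasing depth of their images. When $v$ is processed, the path from its new parent to the root is already final and avoids $v$, so the operation is legal. Hence $d(T_1,T_2)$ is the minimum size of a root-preserving bijection.

Following~\cite{BBG}, we anchor the roots: attach to both of them the same $2n$ leaves with new distinct labels, obtaining $F$ and $G$. A bijection breaks equally many edges in two trees, so $D(F,G)\le 2d(T_1,T_2)$.

Let $\mu$ have cost $s$. If it does not preserve the root, then every new leaf is relabelled or has a broken edge. Thus $s\ge 2n$, and any root-preserving bijection from $T_1$ to $T_2$ will do. Otherwise, take the original nodes that are mapped to new leaves, and reassign them arbitrarily to the original nodes of $T_2$ whose preimages are new leaves. Each reassigned node was relabelled, and the edges to its children were broken. Only the edge to its parent can become newly broken, so the size is at most $2s$.
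\end{proof}

For the edit distance with moves we use a different kind of solution. A \emph{certificate} for $F$ and $G$ is a pair of node sets $X,X'$ with an isomorphism from $F\setminus X$ to $G\setminus X'$. Its size is $|X|+|X'|$.

\begin{lemma}\label{lem:certificate}
A certificate of size $s$ for $T_1$ and $T_2$ yields a sequence of at most $2s$ operations of the edit distance with moves that transforms $T_1$ into $T_2$.
\end{lemma}

\begin{proof}
In $T_1$, move every non-root node of $X$ directly below the root, and then delete these nodes. Every component of $T_1\setminus X$ that does not contain the root now hangs from the root. Do the same in $T_2$. Since the root label is reserved, the results are isomorphic, and all operations are invertible.
\end{proof}

We will compute with formal integer combinations of trees, identifying isomorphic trees and identifying a forest with the sum of its trees. The following combinations, and their negatives, are called \emph{moves}:
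\begin{itemize}
\item a \textbf{cut move} is $T-T'-T''$, where removing one edge from $T$ leaves $T'$ and $T''$;
\item a \textbf{label move} is $T-T'$, where $T'$ differs from $T$ in one label;
\item a \textbf{removal move} is $T-(T\setminus v)$, where $v$ is a node of $T$.
\end{itemize}
The next lemma lets us use moves on trees that do not occur in the input at all. Its proof is the classical orbit-following argument for cancelling a set from a bijection (cf.~\cite{GM}).

\begin{lemma}\label{lem:cancel}
Suppose that $F-G$ is given as a sum of $s$ moves. If they are cut and label moves, we can find a bijection of cost at most $s$. If they are removal moves, we can find a certificate of size at most $s$. The time is polynomial in the total size of the trees involved.
\end{lemma}

\begin{proof}
Let $P$ and $N$ be the forests formed by the positive and the negative terms of the moves. Then $P-N=F-G$, so $F+N$ is isomorphic to $G+P$.

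In the first case the moves give a bijection of cost at most $s$ from $P$ to $N$, and hence a bijection $\mu$ of cost at most $s$ from $F+N$ to $G+N$. Identify the two copies of $N$. Starting from a node $v$ of $F$, apply $\mu$ until a node $\nu(v)$ of $G$ is reached. As $\mu$ is injective, these orbits are finite and disjoint, and $\nu$ is a bijection.

If $\nu$ relabels $v$, then $\mu$ relabels a node of its orbit. Now let $(v,p)$ be an edge of $F$. An edge that $\mu$ does not break is mapped to an edge, which lies entirely in $G$ or entirely in $N$. So the orbits of $v$ and $p$ advance together until they reach either an edge of $G$ or an edge broken by $\mu$. In the latter case we charge $(v,p)$ to that edge. Its lower endpoint is on the orbit of $v$, so no edge is charged twice. The edges of $G$ are handled by following the orbits backwards.

In the second case we obtain a certificate $X,X'$ of size at most $s$ for $F+N$ and $G+N$, and we follow its isomorphism in the same way. Remove from $F$ the nodes whose orbits end in $X$, and from $G$ the nodes whose backward orbits end in $X'$. These are at most $s$ nodes. The orbits match the remaining nodes and preserve their labels. The orbits of two adjacent remaining nodes advance together, in either direction, so this matching is an isomorphism.
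\end{proof}

\section{A Stable Contraction of Unordered Forests}\label{sec:contraction}

During the contraction of a forest, every edge is either \emph{active} or \emph{contracted}. The components formed by the contracted edges are the \emph{clusters}. The active edges organise the clusters into a rooted forest. A cluster is \emph{unary} if it has exactly one child in this forest, and a \emph{leaf} if it has a parent but no child.

Each cluster has a distinguished node, its \emph{port}, to which all its child clusters are attached. It also has a \emph{name}, which determines the cluster and its port up to isomorphism.

\subsection{The Initial Clusters}

The contraction depends on a set $B$ of labels. A node is \emph{marked} if its label is in $B$, and \emph{live} if its subtree contains a marked node. It is a \emph{key} node if it is marked or has at least two live children. Initially, an edge $(v,p)$ is active if and only if $v$ is live and at least one of $v,p$ is a key node.

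An initial cluster is thus a key node or a maximal path of live non-key nodes, in both cases with the non-live subtrees hanging from it, or else a whole tree without marked nodes. Its port is its lowest live node, or its root if it has none. Its name is its isomorphism type with the port distinguished. Every key node is the root of its cluster. If $B$ contains all labels, the initial clusters are the single nodes.

With $m$ marked nodes there are at most $2m$ key nodes. Each active edge lies directly above a key node, or at the top of the path of live non-key nodes that leads down to one. Hence at most $4m$ edges are active.

\subsection{The Rounds}

A round consists of three steps, in each of which all indicated edges are contracted simultaneously.
\begin{description}
\item[Run step:] contract every edge between two unary clusters with the same name. A maximal run of $q\ge2$ clusters named $a$ gets the name $(a,q)$.
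\item[Pair step:] toss a new fair coin for every name. Contract every edge between two unary clusters such that the name $a$ of the parent got heads and the name $b$ of the child got tails. The new name is $(a,b)$.
\item[Rake step:] contract the edge above every leaf. The new name consists of the name of the parent and the multiset of the names of the absorbed leaves.
\end{description}
In the first two steps the new port is that of the lowest merged cluster, and in the third it is that of the parent. Every new name also records the number of the step, so it differs from all earlier names. Clusters that are not merged keep their names.

Time $j$ means the moment after $j$ steps. Forests that we compare are always contracted with the same set $B$ and the same coins.

\begin{lemma}\label{lem:shrink}
If $e$ edges are active before a round, then at most $3e/4$ are active after it, in expectation.
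\end{lemma}

\begin{proof}
Consider the forest of clusters after the run step, with $e'\le e$ edges and $\ell$ leaves. At most $\ell$ edges have a lower endpoint with two or more children, and at most $2\ell$ have such an upper endpoint. So at least $e'-4\ell$ edges join two unary clusters. These clusters have different names, and therefore the pair step contracts each such edge with probability $1/4$. The rake step contracts the $\ell$ edges above the leaves. The expected number of edges contracted by these two steps is at least $e'/4$.
\end{proof}

\subsection{The Effect of One Edit}

An \emph{elementary edit} removes an edge, changes a label, or deletes a non-root node and passes its children to its parent. The inverses of these are also elementary edits. Let $F$ and $F'$ differ by one elementary edit. We confine the difference between their contractions to a small region.

\begin{definition}[zone]
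A \emph{zone} at time $j$ consists of a union of clusters in $F$ and a union of clusters in $F'$, each with at most two connected components, such that:
\begin{enumerate}
\item outside the zone, the forests have the same nodes, labels, edges, clusters, ports and names;
\item the same outside nodes have their parent in the zone in both forests;
\item at most one node of the zone has its parent outside, and this edge is the same in both forests.
\end{enumerate}
The edge in item 3 is the \emph{top edge}. The edges in item 2 are the \emph{bottom edges}, and their upper endpoints are the \emph{outlets}.
\end{definition}

Top and bottom edges are active in both forests. Consequently, every outside cluster has the same number of children in both. There may be many bottom edges, but we will show that there are few outlets.

\begin{lemma}\label{lem:zone0}
For every $B$, there is a zone at time $0$ with $\cO(1)$ clusters.
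\end{lemma}

\begin{proof}
Let $Y$ consist of the endpoints of the removed edge, or the relabelled node, or the deleted node and its parent. Let $y$ be the highest node of $Y$. If $y$ is live in both forests or in neither, put $q=y$. Otherwise let $q$ be the lowest ancestor of $y$ that is live in both, or the root of its tree if there is none. Let $W$ consist of $Y$ and the path from $y$ to $q$.

A node outside $W$ is live, or key, in one forest exactly when it is so in the other. Hence edges with no endpoint in $W$ have the same status in both forests. The nodes strictly between $y$ and $q$ are unmarked and have no live children off the path. They are non-key in both forests, so $W$ meets $\cO(1)$ clusters in each.

Consider an edge from a node $v\notin W$ to a parent in $W$. Its status can differ only if $v$ is live and its parent is non-key in one of the forests. Then $v$ is the only live child of a node of $Y\cup\{q\}$ in that forest. Including the edge above $q$, only $\cO(1)$ edges leaving $W$ differ in status.

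Take the components formed by the contracted edges outside $W$. Add to $W$ those that are joined to $W$ by a contracted edge in at least one forest. The result is a zone. In either forest, each of its clusters meets $W$ or is attached to $W$ by one of the $\cO(1)$ edges whose status differs.
\end{proof}

\begin{lemma}\label{lem:zone}
For every $B$, there is a growing sequence of zones, one for each time $j$, such that the expected number of clusters in the zone at time $j$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:zone0}. Whether a step contracts an edge depends only on the names of the two clusters and on their numbers of children. So an edge between two outside clusters is contracted in both forests or in neither. Call a maximal set of outside clusters connected by edges contracted in this step a \emph{group}. Whenever a top or bottom edge is contracted in at least one forest, we add the group at its outside end to the zone. Every other group becomes the same cluster in both forests, so we again have a zone.

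We first show that there are always $\cO(1)$ outlets. Initially they are ports of $\cO(1)$ clusters. The zone grows in four ways.
\begin{enumerate}
\item A rake step contracts a bottom edge. The added cluster is a leaf, so no outlet appears.
\item A run or pair step contracts the top edge. The added group is a path of unary clusters leading down to the zone, so no outlet appears.
\item A run or pair step contracts a bottom edge in some forest. In that forest it was the only bottom edge at its outlet $w$, and $w$ ceases to be an outlet there. The added group is a path of unary clusters, which has one outlet. We call it the successor of $w$.
\item A rake step contracts the top edge in some forest. The added group is a cluster with its leaves, so at most one outlet appears.
\end{enumerate}
An initial outlet has at most one successor for each forest. Any later outlet has the same bottom edges in both forests, so it disappears from both when it gets a successor. Hence the initial outlets and their chains of successors account for $\cO(1)$ outlets at any time.

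An outlet created in case 4 lies below the current top edge in both forests, and so do its successors. When case 4 occurs again, in one forest there is no active edge below the top edge. All these outlets have then disappeared. Thus case 4 accounts for at most one outlet at any time. Let $c$ be a constant bounding the number of outlets in the two forests together.

We now count the clusters of the zone in $F$; the argument for $F'$ is the same. An added group increases this number only if its top or bottom edge is not contracted in $F$. In a rake step, bottom edges are contracted in both forests or in neither. In the other steps, at most $c$ of them are contracted. So each step adds at most $c+1$ clusters, while each edge contracted inside the zone removes one.

Suppose that the zone has $x$ clusters after a run step. They induce a forest with $e\ge x-2$ edges and, say, $\ell$ leaves. At least $\ell-c$ of these leaves contain no outlet, and will be raked. As in Lemma~\ref{lem:shrink}, at least $e-4\ell$ edges join two clusters with one child each in the induced forest. At most $2c$ of these edges touch a cluster with an outlet, and each of the others is contracted by the pair step with probability $1/4$. In expectation, at least $e/4-2c$ edges inside the zone are contracted. The expected number of clusters after the next run step is therefore at most $3x/4+\cO(1)$, and the lemma follows by induction.
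\end{proof}

Let $\Phi_j(F)$ be the vector that gives, for each name, the number of clusters of $F$ with that name at time $j$. Put $\Delta_j(F,G)=\|\Phi_j(F)-\Phi_j(G)\|_1$. Lemma~\ref{lem:zone} and the triangle inequality give the following.

\begin{corollary}\label{cor:delta}
If $t$ elementary edits transform $F$ into $G$, then $\E[\Delta_j(F,G)]=\cO(t)$ for all $B$ and $j$.
\end{corollary}

\section{An Approximation Algorithm for the Rearrangement Distance}\label{sec:rearr}

By Lemma~\ref{lem:anchor} it suffices to approximate $D=D(F,G)$ for two forests on $n$ nodes. After testing isomorphism we may assume that $D\ge1$. An optimal bijection transforms $F$ into $G$ with $D$ elementary edits: remove the broken edges of $F$, change the labels, and add the broken edges of $G$. Hence $\Delta_j=\Delta_j(F,G)$ has expectation $\cO(D)$.

We contract both forests for $J=3\lceil 2\log_{4/3}(2n)\rceil$ steps. Let $F_j$ and $G_j$ be the sums of their clusters at time $j$, and let $e_j$ be the total number of active edges at that time. By Lemma~\ref{lem:shrink}, $\E[e_J]\le 1/(2n)$. With $S_j=(F_j-F_{j-1})-(G_j-G_{j-1})$ we have
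\begin{equation}\label{eq:telescope}
F-G=(F_0-G_0)+\sum_{j=1}^{J}S_j+\big((F-F_J)-(G-G_J)\big).
\end{equation}
The last term is a sum of $e_J$ cut moves, and $S_j$ is a sum of at most $e_{j-1}$ cut moves. We will find a second expression for $S_j$, with $\cO(D)$ moves in expectation. By Lemma~\ref{lem:cancel}, the expressions chosen for different steps need not be compatible in any way.

\subsection{Run and Pair Steps}

\begin{lemma}\label{lem:chain}
If step $j$ is a run or pair step, we can write $S_j$ as a sum of at most $\Delta_{j-1}+\Delta_j$ cut moves.
\end{lemma}

\begin{proof}
Each new cluster contributes to $S_j$ the difference between itself and its constituents, with a positive sign in $F$ and a negative sign in $G$. This difference is determined by the name, so clusters with equal names cancel. In a pair step at most $\Delta_j$ terms remain, and each is a cut move.

In a run step, fix a name $a$ of a cluster $A$. Let $A^q$ be the tree made of $q$ copies of $A$, each attached to the port of the previous one. Put $\rho(q)=A^q-qA$, so that $\rho(0)=\rho(1)=0$. Then $\rho(q+q')-\rho(q)-\rho(q')$ is a cut move or zero.

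Suppose that $r$ runs of $a$ remain after cancellation. With at most $r$ moves we combine the positive ones into one term $\rho(p)$, and the negative ones into one term $-\rho(p')$. The difference $\rho(p)-\rho(p')$ takes at most $|p-p'|$ more moves. Writing $\delta_i$ for the coordinate $a$ of $\Phi_i(F)-\Phi_i(G)$, we have $p-p'=\delta_{j-1}-\delta_j$. Summing $r+|\delta_{j-1}|+|\delta_j|$ over all $a$ gives at most $\Delta_{j-1}+\Delta_j$, because the numbers $r$ count only new names.
\end{proof}

\subsection{Rake Steps}

No bound in terms of the numbers $\Delta_j$ holds for a rake step.

\begin{example}
Let the roots of $F$ and $G$ both have two children labelled $a$, with leaves labelled $1,\ldots,4m$ below them. In $F$ the leaves are divided into the first and the second half, and in $G$ into the odd and the even ones. If all labels are marked, then $\Delta_j=\cO(1)$ for every $j$. However, $D(F,G)\ge 2m$.
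\end{example}

Let step $j$ be a rake step. For every port $v$ at which a leaf is absorbed, we record the triple $(a,O,L)$. Here $a$ is the label of $v$, $O$ is the multiset of subtrees rooted at the children of $v$ whose edges were contracted earlier, and $L$ is the multiset of subtrees absorbed now. As $v$ is a port, the subtrees in $O$ lie entirely in its cluster. Define
\[
\dist\big((a,O,L),(a',O',L')\big)=2\,[a\ne a']+2\,|O\,\triangle\,O'|+|L\,\triangle\,L'|,
\]
where $\triangle$ is the symmetric difference of multisets. Let $M_j(F,G)$ be the minimum cost of a partial matching between the triples of $F$ and those of $G$, in which a matched pair costs $\dist$ and an unmatched triple costs $|L|$.

We can pad both sides with triples having $L=\emptyset$, and view $M_j$ as the minimum weight of a perfect matching under the weights $\min\{\dist,|L|+|L'|\}$. These weights satisfy the triangle inequality, since $\dist$ does and $\big||L|-|L'|\big|\le\dist$. Thus $M_j$ is computable in polynomial time and satisfies the triangle inequality as well.

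\begin{lemma}\label{lem:rake}
If step $j$ is a rake step, we can write $S_j$ as a sum of at most $2\Delta_j+M_j(F,G)$ cut and label moves.
\end{lemma}

\begin{proof}
Let $a(O)$ denote the tree whose root has label $a$ and whose subtrees below the root form the multiset $O$. Put $\tau(a,O,L)=a(O+L)-a(O)-L$.

Suppose that a cluster $A$ with triple $(a,O,L)$ becomes $C$. Let $K$ be the part of $A$ outside the subtree of its port, possibly empty. The contribution of $C$ is
\[
C-A-L=\big(C-K-a(O+L)\big)-\big(A-K-a(O)\big)+\tau(a,O,L).
\]
Each of the two brackets is a cut move or zero, and is determined by the name of $C$. After cancellation they give at most $2\Delta_j$ moves.

A term $\tau(a,O,L)$ is a sum of $|L|$ cut moves. Changing $a$ changes it by two label moves. Adding a tree to $O$ changes it by two cut moves, and adding a tree to $L$ by one. So the difference of two such terms is a sum of at most $\dist$ moves, and we apply the optimal matching.
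\end{proof}

\begin{lemma}\label{lem:matching}
For every $B$ and every rake step $j$, we have $\E[M_j(F,G)]=\cO(D)$.
\end{lemma}

\begin{proof}
By the triangle inequality it suffices to consider forests $F,F'$ that differ in one edge or one label. They have the same nodes. We match the triples of a node $v$ in the two forests whenever both exist. If $v$ is outside the zone at time $j$, its triples are equal or both absent. Each cluster records at most one triple, so by Lemma~\ref{lem:zone} there are $\cO(1)$ other triples in expectation. It remains to show that each node $v$ contributes $\cO(1)$.

All children of $v$, except at most one, are its children in both forests and have the same subtree in both. Call them untouched. The edges above untouched children that are not live are contracted from the start in both forests.

Suppose that there are at least two live untouched children. Then $v$ is a key node, and their edges are initially active. While the edge above such a child $x$ is active, the contraction inside its subtree depends only on that subtree and the coins. So the step $t(x)\le\infty$ in which this edge is raked, provided that it is not contracted earlier, is the same in both forests. Let $x^*$ maximise $t(x)$, and let $x\ne x^*$. Before step $t(x)$ neither of their edges is raked. A run or pair step cannot contract them either, because the cluster of $v$ has two children. Hence the edge above $x$ is contracted exactly in step $t(x)$, in both forests.

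In all cases, all but at most two children of $v$ have the same subtree and are absorbed at the same time in both forests. If $v$ has two triples, their distance is therefore $\cO(1)$. If it has only one, then $|L|\le2$.
\end{proof}

\subsection{Improving a Solution}

It remains to choose $B$. A smaller set leaves fewer active edges, and so fewer rounds in which we pay $\cO(D)$. But we must also be able to express $F_0-G_0$ cheaply. Any bijection provides a suitable set.

\begin{lemma}\label{lem:improve}
Given a bijection $\nu$ of cost $s$, we can find in randomized polynomial time a bijection of expected cost $\cO\big(D\log(2+ks/D)\big)$.
\end{lemma}

\begin{proof}
Let $B$ contain the labels of both endpoints of every broken edge, and the labels of $v$ and $\nu(v)$ for every relabelled node $v$. Then $|B|\le2s$, so each forest has at most $2ks$ marked nodes, and $e_0\le16ks$.

A node $v$ is marked if and only if $\nu(v)$ is. If they are unmarked, no broken edge touches either of them, so $\nu$ maps the children of $v$ onto those of $\nu(v)$. By induction from the leaves, $\nu$ preserves being live and being key. All broken edges are initially active, and every other edge has the same status as its image. Thus $\nu$ maps initial clusters onto initial clusters, preserving their edges and ports. It also preserves their labels, except possibly at marked nodes, which are roots of clusters.

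Group the initial clusters by their type with the root label erased. Each group has equally many clusters from $F$ and from $G$. After cancelling equal names, we pair the remaining clusters within their groups. This writes $F_0-G_0$ as a sum of $\Delta_0/2$ label moves.

For each $S_j$ take the shorter of its two expressions. By Corollary~\ref{cor:delta} and Lemmas~\ref{lem:chain}--\ref{lem:matching}, one has expected length $\cO(D)$. By Lemma~\ref{lem:shrink}, the other has expected length at most $(3/4)^r e_0$ if $r$ rounds have been completed. The expected number of moves in~\eqref{eq:telescope} is therefore at most
\[
\cO(D)+3\sum_{r\ge0}\min\big\{\cO(D),\,(3/4)^r e_0\big\}+\E[e_J]=\cO\big(D\log(2+ks/D)\big).
\]
All moves involve trees of polynomial size, and Lemma~\ref{lem:cancel} turns them into a bijection.
\end{proof}

\begin{theorem}\label{thm:rearr}
Let every label occur at most $k$ times in each of $T_1$ and $T_2$. In randomized polynomial time we can find a sequence of link-and-cut and permutation operations that transforms $T_1$ into $T_2$ and has expected size $\cO(\log 2k)\cdot d(T_1,T_2)$.
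\end{theorem}

\begin{proof}
Start with any bijection between the trees $F,G$ of Lemma~\ref{lem:anchor}, and apply Lemma~\ref{lem:improve} repeatedly with fresh coins. Let $\sigma_i\ge1$ be the expected cost after $i$ applications, divided by $D$. Then $\sigma_0=\cO(n)$. By concavity of the logarithm, for an absolute constant $C$,
\[
\sigma_{i+1}\le C\log(2+k\sigma_i)\le C\log(2+k)+C\log\sigma_i\le \sigma_i/2+\cO(\log 2k).
\]
After $\cO(\log n)$ applications, $\sigma_i=\cO(\log 2k)$. Lemma~\ref{lem:anchor} converts the last bijection into the required sequence.
\end{proof}

By Markov's inequality, the best of $\cO(\log n)$ independent runs achieves ratio $\cO(\log 2k)$ with high probability.

\section{Approximating and Embedding the Edit Distance with Moves}\label{sec:edit}

An insertion can collect any set of siblings, which can then be moved together. This makes the matchings of Section~\ref{sec:rearr} unnecessary for $d_m$.

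\subsection{Unordered Trees}

Let $F$ and $G$ be trees on at most $n$ nodes, and keep the notation of~\eqref{eq:telescope}. Each operation of $d_m$ consists of at most two elementary edits, so $\E[\Delta_j]=\cO(d_m(F,G))$ by Corollary~\ref{cor:delta}.

\begin{lemma}\label{lem:removal}
A cut move is a sum of two removal moves. For every step $j$, we can write $S_j$ as a sum of at most $2\min\{\Delta_{j-1}+\Delta_j,\ e_{j-1}\}$ removal moves.
\end{lemma}

\begin{proof}
If removing the edge $(v,p)$ splits $T$ into $T'\ni p$ and $T''$, then
\[
T-T'-T''=\big(T-(T\setminus p)\big)-\big(T'-(T'\setminus p)\big).
\]
This gives the bound $2e_{j-1}$ and, by Lemma~\ref{lem:chain}, settles run and pair steps. In a rake step, let $A$ absorb $L$ at its port $v$ and become $C$. Then $C-A-L=\big(C-(C\setminus v)\big)-\big(A-(A\setminus v)\big)$, and at most $\Delta_j$ such terms remain after cancellation.
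\end{proof}

\begin{theorem}\label{thm:embed}
For trees on at most $n$ nodes, mark all labels and put $\Phi(T)=(\Phi_0(T),\ldots,\Phi_J(T))$. Then
\[
\Omega(1)\cdot d_m(F,G)\ \le\ \E\,\|\Phi(F)-\Phi(G)\|_1\ \le\ \cO(\log n)\cdot d_m(F,G).
\]
Hence, over any finite alphabet, $d_m$ embeds into $\ell_1$ with distortion $\cO(\log n)$. It can also be estimated within a factor of $\cO(\log n)$, with probability at least $2/3$, in $\cO(n\log n)$ time.
\end{theorem}

\begin{proof}
The upper bound follows by summing $\E[\Delta_j]$ over $j\le J$. The initial clusters are single nodes, so $F_0-G_0$ is a sum of $\Delta_0$ removal moves. With probability at least $1-1/(2n)$ we have $e_J=0$. In that case~\eqref{eq:telescope} and Lemmas~\ref{lem:removal}, \ref{lem:cancel} and~\ref{lem:certificate} give $d_m(F,G)=\cO(\sum_j\Delta_j)$. This proves the lower bound. Concatenating the vectors for all outcomes of the coins, weighted by their probabilities, gives the embedding. The estimate follows from one outcome by Markov's inequality.

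Each of the $\cO(\log n)$ steps scans $\cO(n)$ clusters. We represent names by integers, using a dictionary shared by the two trees. The description of a new name has length proportional to the number of edges just contracted, so all descriptions have total length $\cO(n)$. Sorting the multisets and looking up the descriptions in a trie takes $\cO(n\log n)$ time overall.
\end{proof}

\begin{theorem}\label{thm:edit}
If every label occurs at most $k$ times in each of $F$ and $G$, then an edit sequence of expected length $\cO(\log 2k)\cdot d_m(F,G)$ can be found in randomized polynomial time.
\end{theorem}

\begin{proof}
We may assume that $t=d_m(F,G)\ge1$. Suppose that we have a certificate $X,X'$ of size $s$, with isomorphism $\varphi$. Let $B$ contain the labels of the nodes in $X$ and $X'$ and of their parents. Again $|B|\le2s$ and $e_0\le16ks$.

If $v$ is unmarked, then neither $v$ nor $\varphi(v)$ has a removed child, so $\varphi$ matches their children. Hence $\varphi$ preserves being live and being key. All removed nodes are key nodes. So the forests $F^\circ$ and $G^\circ$, obtained from $F$ and $G$ by removing all key nodes, are isomorphic.

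Now $F_0-F^\circ$ is the sum of the moves $C-(C\setminus v)$ over the initial clusters $C$ rooted at a key node $v$, and likewise for $G$. After cancelling equal names, $F_0-G_0$ is a sum of at most $\Delta_0$ removal moves. Using Lemma~\ref{lem:removal} for the steps, the calculation in Lemma~\ref{lem:improve} gives a certificate of expected size $\cO(t\log(2+ks/t))$.

We start with the certificate that removes all nodes, iterate as in Theorem~\ref{thm:rearr}, and apply Lemma~\ref{lem:certificate}.
\end{proof}

\subsection{Ordered Trees}

In an ordered tree, an inserted node adopts consecutive siblings, and a subtree may be moved to any position among the children of its new parent.

\begin{corollary}
The embedding and approximation guarantees of Theorems~\ref{thm:embed} and~\ref{thm:edit} also hold for ordered trees.
\end{corollary}

\begin{proof}
We use the first-child, next-sibling encoding. In the unordered tree $\enc(T)$, each node $v$ of $T$ with label $a$ gets two auxiliary children, labelled $(a,\downarrow)$ and $(a,\rightarrow)$. The first child of $v$ in $T$ is attached to the former, and its next sibling to the latter. This triples the size and preserves $k$.

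An operation on $T$ changes $\cO(1)$ nodes and edges of $\enc(T)$. By Lemma~\ref{lem:certificate}, it can be simulated by $\cO(1)$ operations on the encoding. It remains to turn a certificate of size $s$ for two encodings into $\cO(s)$ ordered operations.

Call a node of an ordered tree \emph{damaged} if the certificate removes it or one of its auxiliary children. There are at most $s$ damaged nodes. The certificate matches the undamaged nodes of the two trees, preserving their labels and the first-child and next-sibling links between them. At most $3s$ links touch a damaged node.

In each tree, process the targets $v$ of these links in reverse preorder. Insert a new node with a fixed label above $v$ and its remaining original right siblings, and make the new node the last child of the root. Afterwards each new node holds either a single damaged node, or the ordered forest formed by one linked component of undamaged nodes. Delete the new nodes of the first kind and their contents. The two trees now differ only in the order of $\cO(s)$ children of the root, which takes $\cO(s)$ more operations to correct.
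\end{proof}

\end{document}
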